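# EXACT EQUILIBRIUM TIMES FOR THE MULTICANONICAL METHOD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the time to equilibrium, $t_{\rm eq}$, of multicanonical sampling with single spin flips on the $L\times L$ Ising model, when the $k_E$ lowest energy levels are explored from the ground state. Guerra and Muñoz fitted this time to $t_{\rm eq}\propto k_E^{1.40(11)}$. We prove that the exponent is exactly one for all windows with $k_E\ge L$ that end at or below the critical energy, and we identify the prefactor. On the scale of $k_E$ sweeps, the energy histogram converges to the solution of a heat equation. Its diffusivity is the canonical variance of the energy divided by the integrated autocorrelation time. For $k_E\ll L^2$ this gives $t_{\rm eq}\simeq0.0681\,k_E\ln(6.16/\varepsilon)$ at a small tolerance $\varepsilon$. The limit theorem also covers wider windows, where the critical energy acts as a wall and the linear law fails at small tolerances.

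*Keywords*: Multicanonical method, time to equilibrium, diffusion limit, Green–Kubo formula

## 1. Introduction

The multicanonical method of Berg and Neuhaus [1], or entropic sampling [2], gives each configuration a weight $1/g(E)$, where $g$ is the density of states. A move from energy $E$ to energy $E'$ is accepted with probability
$$\min\{1,\,g(E)/g(E')\}. \tag{1}$$
All energies are then equally likely in equilibrium. The Wang–Landau algorithm [3] aims at the same distribution.

The time needed to reach this flat histogram was measured by Guerra and Muñoz [4], with a criterion based on the $\chi^2$ statistic. For two-dimensional Ising models with $L\le16$, and windows made of the $k_E$ lowest levels, their main result is $t_{\rm eq}=0.70(13)\,k_E^{1.40(11)}$ sweeps. For the whole range of positive temperatures this becomes $L^{2.80}$. Measured tunneling times grow with similar powers of $L$, namely $2.8$ [5] and $2.743$ [6,7].

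All these exponents are fits. The usual theory treats the energy as a one-dimensional random walk, whose diffusivity is either measured [8] or taken from one-step transition probabilities [9]. On a lattice, however, the energy is not a Markov process. Roberts and Rosenthal [10] proved a diffusion limit for simulated tempering, assuming a product target and instantaneous equilibration between temperature moves. Linear-response arguments by Sivak and Crooks [11] and by Lindahl, Lidmar and Hess [12] suggest that the inverse diffusivity should be the time integral of a correlation function. To our knowledge, no such limit has been proved for multicanonical sampling of a lattice model with local updates.

This paper proves it for the chain studied in [4], with no assumption on the dynamics, and deduces the asymptotic value of $t_{\rm eq}/k_E$. First, we make the $\chi^2$ criterion precise and establish what we need about canonical Metropolis sampling. This part adapts arguments of Martinelli [13] and of Gheissari and Sinclair [14]. Second, we state and prove the limit theorem. The proof compares the multicanonical distribution with a mixture of canonical ones, as in Madras and Piccioni [15]. It then uses convergence of quadratic forms [16] and local correctors of the kind found in Varadhan's non-gradient method [17]. Finally, we summarize the consequences and say what remains open.

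## 2. The Procedure

Consider Ising spins on the periodic $L\times L$ lattice, with $N=L^2$ sites and $E=-\sum_{\langle yy'\rangle}\sigma_y\sigma_{y'}$. Throughout, $L$ is large. A bond is *broken* if its two spins differ. Let $b_y$ be the number of broken bonds at the site $y$, and put $e_y=b_y/4$. The *level* of a configuration is the integer
$$\ell=\sum_y e_y=(E+2N)/4 .$$
We write $\nabla_yf$ for the change in $f$ when the spin at $y$ is flipped, so $\nabla_y\ell=2-b_y$.

Level 1 is empty. Every other level up to $N/2$ can be realized with isolated minus spins and at most one adjacent pair. Hence, for $2\le k\le N/2$, the window $\{\ell\le k\}$ contains $k_E=k$ levels.

The multicanonical chain picks a site uniformly and flips it with probability (1), using the exact density of states and rejecting moves out of the window. It is reversible for $\pi(\sigma)=1/[k\,g(\ell(\sigma))]$. It starts in a ground state, and time is counted in sweeps of $N$ steps.

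Let $q_t(j)$ be the probability of level $j$ at time $t$, and set
$$\Delta(t)=k\sum_j\,[q_t(j)-1/k]^2 , \tag{2}$$
where the sum runs over the $k$ levels. The statistic $\chi^2(t)$ of [4], computed from $n$ independent runs, has expectation $k-1+(n-1)\Delta(t)$. Requiring this expectation to stay in a band around $k-1$ therefore amounts to fixing a tolerance for $\Delta$. We define
$$t_{\rm eq}(\varepsilon)=\inf\{t:\ \Delta(t')\le\varepsilon\ \text{ for all }t'\ge t\}. \tag{3}$$

Our procedure is to express (3) through canonical quantities. Put $z=e^{-4\beta}$ and let $\mu_z\propto z^{\ell}$ be the canonical distribution. Let $m(z)$ and $V(z)=z\,m'(z)$ be the mean and variance of $\ell$. Canonical Metropolis sampling flips the spin at $y$ at rate $c_y=\min\{1,z^{\nabla_y\ell}\}$. It has generator $\mathcal L_z$, semigroup $P_t$ and Dirichlet form
$$\mathcal E_z(f)=\sum_{\{\sigma,\sigma'\}}\min\{\mu_z(\sigma),\mu_z(\sigma')\}\,[f(\sigma)-f(\sigma')]^2, \tag{4}$$
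summed over pairs that differ by one flip. A function is *even* if it is invariant under reversal of all spins. We write $\mu_z^+$ for the plus phase of the plane and $\Lambda_n$ for a box of radius $n$.

Fix $z_1<z_c=3-2\sqrt2$. The constants $c,C>0$ below may depend on $z_1$, but not on $L$ or on $z\in(0,z_1]$. We use three known facts.

**(F1)** *Exact solution* [18]. The function $u(z)=\mu_z^+(e_0)$ increases from $0$ to $u_c=(2-\sqrt2)/4$ on $(0,z_c)$. The function $v(z)=zu'(z)$ is positive, and is $O(|\ln(z_c-z)|)$ near $z_c$. The spontaneous magnetization is $M_0=(1-\sinh^{-4}2\beta)^{1/8}$. At the dual temperature, the two-point function at distance $n$ along an axis is $e^{-\tau n+o(n)}$ and is at most $e^{-\tau n}$, where $\tau=2\beta+\ln\tanh\beta$.

**(F2)** *Random clusters* [19]. Broken bonds are closed. Given all other bonds, a bond is closed with probability between $\sqrt z$ and $\min\{2\sqrt z,1-c\}$. Closed bonds form the dual paths. Under any boundary condition, a dual path joins the centre of $\Lambda_n$ to its boundary with probability at most $Cz^{cn}$. For small $z$ this follows by counting paths. For the remaining $z$ it follows by monotonicity from exponential decay in subcritical wired boxes [20, Theorem 1.2].

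**(F3)** *Dynamics* [21]. The canonical dynamics has an order-preserving coupling. If $f$ is a fixed local function, suppressing all updates at distance more than $r$ from its support changes $P_tf$ by at most $Ce^{Ct-r}$.

**Lemma 1.**

(a) *In a domain containing $\Lambda_n$, with plus boundary, the magnetization at the centre of $\Lambda_n$ exceeds $M_0$ by at most $Cz^{cn}$.*

(b) *If $f$ is even, depends only on $\Lambda_n$ with $n\le L/10$, and $|f|\le1$, then*
$$\mu_z\big|\mu_z(f\mid\text{spins outside }\Lambda_{4n})-\mu_z^+(f)\big|\le Ce^{-cn}.$$

(c) *There is a distribution $\nu_z$ that agrees with $\mu_z$ on even functions and, on every box of radius $L/10$, is within total variation distance $Ce^{-cL}$ of $\mu_z^+$.*

*Proof.* (a) By monotonicity we may take the domain to be $\Lambda_n$. Couple its wired random-cluster measure with that of the plane, exploring from the outside. The first configuration is larger, and the two agree inside the outermost circuit around $\Lambda_{n/2}$ that is open in the second. By (F2), except with probability $Cz^{cn}$, this circuit exists and is connected to infinity. The centre is then joined to the boundary in the first configuration exactly when it is joined to infinity in the second.

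(b) Except with probability $Ce^{-cn}$, an open circuit in $\Lambda_{4n}$ surrounds $\Lambda_{2n}$. Condition on the outermost one and on everything outside it. The spins inside, multiplied by the spin of the circuit, have the Ising law with plus boundary. By (a) and a monotone coupling, this law is within $Ce^{-cn}$ of $\mu_z^+$ on $\Lambda_n$.

(c) Let $\nu_z$ be the law of $\sigma$ multiplied by the spin of an open cluster of largest diameter. Except with probability $Ce^{-cL}$, no dual path has diameter $L/100$ or more. Then only one open cluster has diameter above $L/10$, and it contains the circuit used in (b). ∎

Next, let $\gamma_n$ be the spectral gap of the canonical dynamics in an $n\times n$ square with plus boundary. Much better bounds than the following are known at a fixed temperature [22,23], and uniformly at very low temperatures [24]. We need uniformity on all of $(0,z_1]$, so we give a proof by the strip method of [13].

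**Lemma 2.** *We have $\gamma_n\ge n^{-2}2^{-n^2}$. Moreover, for each $\eta>0$ there is $n_0$ such that $\gamma_n\ge z^{\eta n}$ for all $n\ge n_0$ and $z\le z_1$.*

*Proof.* Let $\mu$ be the equilibrium law in the square. Flipping the lexicographically first minus spin never raises the energy. Repeating this leads from any $\sigma$ to the all-plus state in at most $n^2$ flips, each with weight at least $\mu(\sigma)$ in (4). Thus
$$\operatorname{Var}f\le\sum_\sigma\mu(\sigma)[f(\sigma)-f(+)]^2\le n^22^{n^2}\mathcal E_z(f),$$
which is the first bound.

For the second, fix a small $\theta>0$. Cut the square into horizontal bands $R_1,\dots,R_s$ of height $d=\lceil\theta n\rceil$, numbered from the bottom; the last may be thinner. For $i<s-1$, let $\mu_i$ be the Ising law on $R_1\cup\dots\cup R_{i+1}$ with minus spins above and plus spins on the other three sides. Put $\mu_{s-1}=\mu$. We claim that, for large $n$ and $i<s-1$,
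$$\mu_i(\text{a plus path crosses }R_{i+1}\text{ from left to right})\ge q:=z^{\theta^2n}. \tag{5}$$

In random-cluster terms, $\mu_i$ is the wired measure conditioned on a dual path between the two top corners. By (F1), the conditioning event has probability at most $e^{-\tau n}$. We show that such a path exists within the top $d/2$ rows with probability at least $2qe^{-\tau n}$.

For large $\beta$ the straight path suffices, since its probability is at least $e^{-2\beta n}=e^{-\tau n}\tanh^n\beta$. The other values of $\beta$ form a compact set. For each of them, (F1) gives $r<r'$ such that two dual sites at horizontal distance $r$ are connected in a free box of radius $r'$ with probability greater than $e^{-\tau r}z^{\theta^2r/2}$. This inequality persists for nearby $\beta$, so finitely many pairs $(r,r')$ suffice. Chain at most $n/r$ translates by the FKG inequality, and attach the two ends to the corners with $O(r')$ bonds. This gives the stated lower bound.

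Given the top $d/2$ rows, (F2) shows that with probability at least $1/2$ no dual path crosses the rest of $R_{i+1}$ vertically. An open path then joins the two sides, and its spins are plus. This proves (5).

Now start from the all-minus state and resample the blocks $R_i\cup R_{i+1}$ in the order $i=1,\dots,s-1$. After $i$ blocks, the law stochastically dominates $q^{i-1}\mu_i+(1-q^{i-1})\delta_-$. This is clear for $i=1$. For the induction step, condition $\mu_i$ on its highest plus crossing of $R_{i+1}$. The resulting law dominates $\mu_{i+1}$ on $R_1\cup\dots\cup R_i$, and hence everywhere once the next block has been resampled.

If the blocks ring at rate one, this sequence of updates occurs in unit time with probability at least $c(\theta)$. So the law at time one dominates $p\mu+(1-p)\delta_-$, with $p=c(\theta)q^s$. A monotone reversible chain has an increasing eigenfunction at its spectral gap. Testing the domination on this function shows that the block dynamics has gap at least $p$.

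The single-site gap is at least half the product of the block gap and the smallest gap within a block [21, Proposition 3.4]. The canonical-path bound [21] gives at least $z^{Cd}/n^4$ for the latter, under any boundary condition. Hence $\gamma_n\ge z^{C'\theta n}$ for large $n$, with an absolute constant $C'$. Take $\theta\le\eta/C'$. ∎

From now on put
$$T=L^{1/20},\qquad \Gamma_L(t)=\frac1N\operatorname{Cov}_z(\ell,P_t\ell),\qquad A_L(z)=\int_0^T\Gamma_L(t)\,dt .$$
Reversibility gives $\Gamma_L\ge0$.

**Lemma 3.** *For every $K$, we have $\Gamma_L(t)\le C_Kt^{-K}$ when $1\le t\le\sqrt L$. For every even $f$,*
$$\operatorname{Var}_zf\le2T\,\mathcal E_z(f)+C_KL^{-K}\|f\|_\infty^2, \tag{6}$$
$$|\operatorname{Cov}_z(f,\ell)|\le\sqrt{NA_L\,\mathcal E_z(f)}+C_KL^{-K}\|f\|_\infty . \tag{7}$$

*Proof.* Couple monotonically two copies of the dynamics, started from $\nu_z$ and from the all-plus state. Let $\rho(t)$ be the largest probability of disagreement at a site, and let $t\le\sqrt L$.

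By (F3) and Lemma 1(c), the first copy has magnetization at least $M_0-Ce^{-cL}$ at each site. The second is dominated by the dynamics in an $n\times n$ square around that site, with plus boundary. In that square the all-plus state has equilibrium probability at least $2^{-n^2}$. With Lemma 1(a), this gives
$$\rho(t)\le Cz^{cn}+2^{n^2}e^{-\gamma_nt}+Ce^{-cL}.$$
Take $\eta=c/4K$ in Lemma 2, and let $n$ be the largest integer with $z^{-\eta n}\le\sqrt t$. If $n\ge n_0$, then $z^{cn}\le t^{-K}$, $\gamma_nt\ge\sqrt t$ and $n=O(\ln t)$. If $n<n_0$, use the square of side $n_0$ instead. Then $z^{cn_0}\le t^{-K}$, and $\gamma_{n_0}$ is bounded below uniformly in $z$. In both cases $\rho(t)\le C_Kt^{-K}$.

Write $\Gamma_L(2t)=\sum_y\operatorname{Cov}_z(P_te_0,P_te_y)$. Since $P_te_0$ is even, every term is at most
$$\operatorname{Var}_z(P_te_0)\le\nu_z\big([P_te_0-P_te_0(+)]^2\big)\le C\rho(t).$$
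By (F3) and Lemma 1(b), the terms with $|y|\ge Ct$ are at most $Ce^{-c|y|}$. As $K$ is arbitrary, the bound on $\Gamma_L$ follows.

The same coupling gives $\operatorname{Var}_z(P_Tf)\le4N\rho(T)\|f\|_\infty^2$. The spectral theorem gives $\operatorname{Var}_zf-\operatorname{Var}_z(P_Tf)\le2T\mathcal E_z(f)$. Together these prove (6).

For (7), put $\Psi=\int_0^TP_t\ell\,dt$, so that $-\mathcal L_z\Psi=\ell-P_T\ell$. Then
$$\operatorname{Cov}_z(f,\ell)=\mathcal E_z(f,\Psi)+\operatorname{Cov}_z(f,P_T\ell),\qquad \mathcal E_z(\Psi)=\operatorname{Cov}_z(\Psi,\ell-P_T\ell)\le NA_L .$$
Apply the Cauchy–Schwarz inequality to both terms, using $\operatorname{Var}_z(P_T\ell)=N\Gamma_L(2T)$. ∎

By Lemma 1(b) and (F3), the functions $m/N$, $V/N$ and $\Gamma_L(t)$ converge as $L\to\infty$, uniformly in $z\le z_1$. The first two limits are $u$ and $v$. The third is the autocorrelation function of the plus phase,
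$$\Gamma(t)=\sum_{y\in\mathbb Z^2}\operatorname{Cov}_{\mu_z^+}(P_te_0,e_y).$$
By Lemma 3, $A_L$ converges uniformly to the continuous positive function $A=\int_0^\infty\Gamma(t)\,dt$. We define the diffusivity by the Green–Kubo formula
$$D(u)=\frac{v(z)^2}{A(z)}=\frac{v(z)}{\tau_{\rm int}(z)},\qquad u=u(z)\in(0,u_c), \tag{8}$$
where $\tau_{\rm int}=\int_0^\infty\Gamma(t)/\Gamma(0)\,dt$. It is continuous and positive. The next lemma describes its two ends.

**Lemma 4.** *As $z\to0$, uniformly in $L$,*
$$V\sim\mathcal E_z(\ell)\sim2m\sim4Nz^2,\qquad A_L\le(4+o(1))z^2,\qquad A\sim4z^2 .$$
*In particular $D(u)\sim2u$ as $u\to0$. At the other end, $\int^{u_c}du/D(u)=\infty$.*

*Proof.* Let $I_y$ be the indicator of $b_y=4$, and put $R=\ell+\mathcal L_z\ell$. Then $R-2Nz^2=\sum_yr_y$, where
$$r_y=e_y+c_y(2-b_y)-2z^2+I_y-\tfrac14\sum_{y'\sim y}I_{y'} .$$
If $b_y=0$, then $r_y=0$. If the broken bonds at $y$ come from a single isolated spin, at $y$ or next to it, then $r_y=O(z)$; by (F2) this has probability $O(z^2)$. Every other case needs six broken bonds near $y$ and has probability $O(z^3)$. Thus $\mu_z(r_y^2)\le Cz^3$, and Lemma 1(b) gives
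$$\operatorname{Var}_zR\le CN\sum_y\min\{z^3,e^{-c|y|}\}\le CNz^{8/3}.$$

Since $\mu_z(b_y=4)=z^2\mu_z(b_y=0)$, we have
$$\mathcal E_z(\ell)/N=4\mu_z(b_y=4)+\mu_z(b_y=3)=4z^2+O(z^3).$$
Also $\mathcal E_z(\ell)=V-\operatorname{Cov}_z(\ell,R)$. Hence $V/N=4z^2+O(z^{7/3})$, and the estimate for $m$ follows by integration.

Next, $\Gamma_L'=-\Gamma_L+\operatorname{Cov}_z(R,P_t\ell)/N$. Therefore $\Gamma_L(t)=4z^2e^{-t}+O(z^{7/3})$ uniformly in $t$. Using this for $t\le z^{-1/6}$, and Lemma 3 with $K=14$ for larger $t$, gives the estimates for $A_L$ and $A$.

Finally, apply (7) to $f=N^{-1}\sum_y\sigma_y\sigma_{y+(r,0)}$. Here $\mathcal E_z(f)\le8/N$ and $\operatorname{Cov}_z(f,\ell)=z\,\partial_z\mu_z(f)$. Integrate over an interval of $z$, then let $L\to\infty$ and $r\to\infty$. Since $A$ is continuous, we obtain $|z\,\partial_zM_0^2|\le\sqrt{8A}$. By (F1), $A\ge c(z_c-z)^{-3/2}$ near $z_c$. So $\int du/D=\int A\,dz/(zv)$ diverges. ∎

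## 3. The multicanonical case

Let $L\to\infty$ with
$$L\le k\le N/2,\qquad k/N\to a .$$
We use the variable $x=\ell/k$. For $a>0$ put $x_*=\min\{1,u_c/a\}$ and $D_a(x)=D(ax)/a$. For $a=0$ put $x_*=1$ and $D_0(x)=2x$.

Let $p_s$ solve
$$\partial_sp=\partial_x(D_a\,\partial_xp),\qquad0<x<x_*, \tag{9}$$
with no flux at either end and with a unit mass at $x=0$ initially. Precisely, its Laplace transform $G_\alpha=\int_0^\infty e^{-\alpha s}p_s\,ds$ satisfies
$$-D_a(x)G_\alpha'(x)=\alpha\int_x^{x_*}G_\alpha,\qquad\int_0^{x_*}G_\alpha=\frac1\alpha . \tag{10}$$
Existence and uniqueness are part of the proof. We extend $p_s$ and $G_\alpha$ by zero above $x_*$, and put $\Delta_a(s)=\int_0^1p_s^2\,dx-1$. A function of the $k$ levels is regarded as a step function on $k$ equal cells of $(0,1)$.

**Theorem.**

(i) *For each $s>0$, the histogram $k\,q_{sk}$ converges to $p_s$ in $L^2(0,1)$. In particular $\Delta(sk)\to\Delta_a(s)$. The $\chi^2$ divergence from $\pi$ of the law of the whole configuration, taken modulo reversal of all spins, has the same limit.*

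(ii) *The function $\Delta_a$ decreases continuously and strictly from $\infty$ to $1/x_*-1$. For $\varepsilon>1/x_*-1$, and so for every $\varepsilon>0$ when $a\le u_c$,*
$$\frac{t_{\rm eq}(\varepsilon)}{k}\longrightarrow\Delta_a^{-1}(\varepsilon)\in(0,\infty).$$
*For $\varepsilon\le1/x_*-1$, the ratio tends to infinity.*

(iii) *If $\omega_1<\omega_2<\cdots$ are the positive zeros of the Bessel function $J_1$, then*
$$\Delta_0(s)=\sum_{n\ge1}\frac{e^{-\omega_n^2s}}{J_0(\omega_n)^2}. \tag{11}$$

We first compare $\pi$ with a mixture of canonical distributions. We then find the limit of the Dirichlet form. Last, we treat the initial condition, which is singular in the limit.

**The mixture.** Fix any $0<x_0<x_1<x_2<x_*$. Write $\mu_x$, $\operatorname{Var}_x$ and $\mathcal E_x$ for the canonical objects at the value of $z$ with $m(z)=kx$. For $x\le x_2$ these values stay below some $z_1<z_c$. Define
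$$H(j)=k\int_0^{x_1}\mu_x(\ell=j)\,dx,\qquad\text{so that}\qquad\int_0^{x_1}\mu_x(\sigma)\,dx=H(\ell(\sigma))\,\pi(\sigma)$$
in the window.

**Lemma 5.** *Uniformly in $j$,*

- $H(j)\le C$ *for* $j\le x_2k$;
- $H(j)\le1+o(1)$ *for* $L^{3/4}\le j\le x_2k$;
- $H(j)\ge1-o(1)$ *for* $L^{3/4}\le j\le x_0k$.

*Also, $\mu_x(|\ell/k-x|>\delta)\le2e^{-c(\delta)k}$ for $x\le x_1$ and $\delta>0$.*

*Proof.* Let $m(z_j)=j$, and regard $V$ as a function of $m$. Since $z\,\partial_z\ln\mu_z(\ell=j)=j-m$,
$$\mu_z(\ell=j)=\mu_{z_j}(\ell=j)\,e^{-I_j(m)},\qquad I_j(m)=\int_j^m\frac{m'-j}{V(m')}\,dm'. \tag{12}$$
Lemma 4 and uniform convergence show that $V/(Nv)$ and $m/(Nu)$ tend to one uniformly on $(0,z_1]$. Hence $cm\le V\le Cm$, and $V(m)/V(j)\to1$ when $m/j\to1$. In particular $I_j(m)\ge c(m-j)^2/(m+j)$. The tail estimate is now Chernoff's bound.

It also follows that $\int_0^{x_1k}e^{-I_j}dm\le C\sqrt{j+1}$. For $j\ge L^{3/4}$, Laplace's method bounds this integral by $(1+o(1))\sqrt{2\pi V(j)}$, with asymptotic equality when $j\le x_0k$. So it remains to show that
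$$\mu_{z_j}(\ell=j)\le\frac{C}{\sqrt{j+1}},\qquad \mu_{z_j}(\ell=j)\sim\frac1{\sqrt{2\pi V(j)}}\quad\text{if }j\ge L^{3/4}. \tag{13}$$

Choose $cN$ disjoint $4\times3$ rectangles. Each consists of a pair of sites and a ring around it. By (F2), except with probability $e^{-cN}$, at least $c'N$ rings are fully open and so have equal spins. Given all spins outside the pairs, the pairs are independent. A pair inside such a ring adds $0,2,2,3$ to $\ell$, with weights $1,z^2,z^2,z^3$. Therefore
$$|\mu_z(e^{i\theta\ell})|\le\exp\!\big[-cN\big(z^2\sin^2\theta+z^3\sin^2(3\theta/2)\big)\big]+e^{-cN}. \tag{14}$$
Since $Nz_j^2$ is of order $j$, Fourier inversion gives the first part of (13).

For $j\ge L^{3/4}$, the logarithmic moment generating function of $(\ell-j)/\sqrt{V(j)}$ has second derivative tending to one, locally uniformly. So this variable is asymptotically standard normal. Moreover $Nz_j^3\ge cL^{1/8}$, so (14) makes the range $\pi/2\le|\theta|\le\pi$ negligible. On $|\theta|\le\pi/2$ it gives a Gaussian bound. Dominated convergence proves the second part of (13). ∎

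**The Dirichlet form.** Let $P$ be the one-step multicanonical transition matrix. Put $B=Nk(1-P)$ and $Q(f)=\langle f,Bf\rangle$, with inner products and norms taken in $L^2(\pi)$. Thus $Q/k$ is the form (4), with $\pi$ in place of $\mu_z$ and with both configurations in the window. The limiting form will be
$$Q_\infty(\varphi)=\int_0^{x_*}D_a\,\varphi'^2\,dx .$$
We say that $f_L$ *converges locally* to a continuous function $\varphi$ if, for each compact $I\subset(0,x_*)$,
$$\pi\big([f_L-\varphi(\ell/k)]^2;\ \ell/k\in I\big)\to0 .$$

**Lemma 6.** *Let $f$ be even, with $|f|\le Ck$. Extend it by zero outside the window and put $F(x)=\mu_x(f)$. Then*
$$\int_0^{x_1}\operatorname{Var}_xf\,dx\le\frac{CT}{k}Q(f)+L^{-10},\qquad\int_{1/(2k)}^{x_1}xF'(x)^2dx\le CQ(f)+1 . \tag{15}$$
*A sequence of such functions with $Q(f_L)+\|f_L\|^2$ bounded has a locally convergent subsequence. If it converges locally to $\varphi$, then $\varphi$ is locally absolutely continuous and $Q_\infty(\varphi)\le\liminf Q(f_L)$.*

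*Proof.* The integral of a minimum is at most the minimum of the integrals. So (4) and Lemma 5 give, for each $\delta>0$,
$$k\int_0^{x_1}\mathcal E_x(f)\,dx\le CQ(f)+e^{-ck},\qquad k\int_\delta^{x_1}\mathcal E_x(f)\,dx\le(1+o(1))Q(f)+e^{-ck}. \tag{16}$$
The error terms cover the levels above $x_2k$ and, in the second bound, those below $\delta k/2$. The first bound and (6) give the first part of (15).

Next, $F'(x)=k\operatorname{Cov}_x(f,\ell)/V$. For $x\ge1/(2k)$ we have $V\ge c$, and (7) gives
$$\frac{V^2}{kNA_L}\,F'(x)^2\le k\,\mathcal E_x(f)+L^{-10}.$$
By Lemma 4 and (8), the coefficient on the left is at least $cx$, and it is at least $(1-o(1))D_a(x)$ uniformly on $[\delta,x_1]$. With (16), this proves the second part of (15), and also
$$\int_\delta^{x_1}D_aF'^2dx\le(1+o(1))Q(f)+o(1). \tag{17}$$

Lemma 5 also gives $\int_0^{x_1}F^2dx\le C\|f\|^2+o(1)$. For a sequence as in the statement, the functions $F$ are thus bounded in $H^1(\delta,x_1)$, for every $\delta$ and $x_1$. Along a subsequence they converge to some $\varphi$, uniformly on compact sets and weakly in each of these spaces.

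The lower bound on $H$, the first part of (15), and the concentration of $\ell/k$ around $x$ show that $f_L$ converges locally to $\varphi$. Finally, pass to the limit in (17) by lower semicontinuity, and let $\delta\downarrow0$ and $x_1\uparrow x_*$. ∎

**Lemma 7.** *Let $\varphi$ be smooth, with $\varphi'$ compactly supported in $(0,x_*)$. There are even functions $f_L$ with $|f_L|\le k$, equal to $\varphi(\ell/k)$ whenever $\ell/k\notin\operatorname{supp}\varphi'$, such that*
$$\|f_L-\varphi(\ell/k)\|\to0,\qquad\limsup Q(f_L)\le Q_\infty(\varphi).$$

*Proof.* Take $x_0$ above the support of $\varphi'$. Let $f$ be defined on all configurations and equal to $\varphi(\ell/k)$ off that support. In a pair of configurations, the one with the higher level has the smaller canonical weight at every $x$. Applying the lower bound on $H$ to this configuration gives
$$Q(f)\le(1+o(1))\,k\int_0^{x_1}\mathcal E_x(f)\,dx. \tag{18}$$
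If $a=0$, take $f_L=\varphi(\ell/k)$. The result follows because $\mathcal E_x(\ell)\sim2kx$ by Lemma 4.

Now let $a>0$. For a local even function $h$, let $S_h$ be the sum of its translates. With $u=u(z)$, put
$$\bar h(u)=\mu_z^+(h),\qquad \mathcal D_u(h)=\lim_{L\to\infty}\frac1N\,\mathcal E_z\big(S_h+[1-\bar h'(u)]\,\ell\big).$$
By Lemma 1(b), $\bar h$ is continuously differentiable, with $\bar h'=\lim\operatorname{Cov}_z(S_h,\ell)/V$. So $\mathcal D_u(h)$ is continuous in $u$.

We claim that $\inf_h\mathcal D_u(h)\le D(u)$. Consider $\Psi=(v/A)\int_0^{t_0}P_t\ell\,dt$. As in the proof of (7),
$$\limsup_L\frac{\mathcal E_z(\Psi)}N\le\frac{v^2}A,\qquad\lim_L\frac{\operatorname{Cov}_z(\Psi,\ell)}V=\frac1A\int_0^{t_0}\Gamma\,dt ,$$
and the last expression tends to one as $t_0\to\infty$. Let $h$ be $(v/A)\int_0^{t_0}P_te_0\,dt$, computed with the updates outside $\Lambda_r$ suppressed. By (F3), $\|\nabla_y(S_h-\Psi)\|_\infty\to0$ as $r\to\infty$, uniformly in $L$ and $y$. Hence $S_h$ has nearly the same Dirichlet form per site as $\Psi$. By (7), it also has nearly the same covariance per site with $\ell$. This proves the claim.

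Given $\eta>0$, compactness now provides finitely many $h_i$, and a smooth partition of unity $\zeta_i$ near $a\cdot\operatorname{supp}\varphi'$, with $\mathcal D_u(h_i)\le D(u)+\eta$ on the support of $\zeta_i$. Define
$$f=\varphi(\ell/k)+\frac Nk\,\varphi'(\ell/k)\sum_i\zeta_i(\ell/N)\,Y_i,\qquad Y_i=\frac{S_{h_i}}N-\bar h_i(\ell/N).$$
The $Y_i$ are bounded and tend to zero in $\mu_x$-probability, by Lemma 1(b). Hence $\|f-\varphi(\ell/k)\|\to0$, by Lemma 5. Taylor's formula gives
$$k\nabla_yf=\varphi'(\ell/k)\sum_i\zeta_i(\ell/N)\big(\nabla_yS_{h_i}+[1-\bar h_i'(\ell/N)]\nabla_y\ell\big)+O\Big(\sum_i|Y_i|\Big)+o(1).$$
By convexity of the square, $\limsup k\mathcal E_x(f)\le\varphi'(x)^2[D(ax)+\eta]/a$. Insert this in (18), using bounded convergence, and let $\eta\to0$ slowly with $L$. ∎

**The initial condition.** Modulo spin reversal, the initial density with respect to $\pi$ is $f_0=k\,1_{\{\ell=0\}}$. For even $f$, the product $\langle f_0,f\rangle$ is the value $f(+)$ at the ground state. Fix $\alpha>0$, on which constants may now depend, and put
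$$w=w_\alpha=(\alpha+B)^{-1}f_0 .$$
Then $\pi(w)=1/\alpha$. The maximum principle gives $0\le w\le w(+)\le k/\alpha$.

**Lemma 8.** *We have $\lim_{s\to\infty}\limsup_L\|(w-s)_+\|=0$. If $\zeta=\zeta(\ell/k)$ is smooth and vanishes near $0$, then $Q(\zeta w)$ is bounded.*

*Proof.* For $s\ge1$, the truncation $w\wedge s=\min\{w,s\}$ satisfies
$$Q(w\wedge s)\le\langle Bw,w\wedge s\rangle\le\langle f_0,w\wedge s\rangle\le s .$$
By Lemma 5, $F_s(x)=\mu_x(w\wedge s)$ has a bounded integral over $(0,x_1)$. So $F_s\le C$ at some point of $[x_1/2,x_1]$. The second part of (15) and the Cauchy–Schwarz inequality then give
$$F_s(x)\le C\sqrt{s\ln(2/x)},\qquad 1/(2k)\le x\le x_1. \tag{19}$$

First take $s=w(+)$, which we may assume is at least one. By (15), some $x\in[1/(2k),1/k]$ has $\operatorname{Var}_xw\le CTs$. At this $x$ the mean level is at most one, so $\mu_x(\ell=0)\ge1/2$. Hence $s\le F_s(x)+C\sqrt{Ts}$, and (19) yields $w(+)\le CT$.

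For general $s$, (19) gives $F_s(x)\le s/2$ when $x\ge\max\{2e^{-cs},1/(2k)\}$. Apply Chebyshev's inequality there, followed by (15) and the lower bound on $H$. The levels below $L^{3/4}$ have total weight at most $L^{-1/4}$, so
$$\pi(w\ge s,\ \ell\le x_0k)\le Ce^{-cs}+CL^{-1/4}.$$
Integrating this tail up to $w(+)\le CL^{1/20}$ gives
$$\pi\big((w-s)_+^2;\ \ell\le x_0k\big)\le Ce^{-cs}+CL^{-3/20}. \tag{20}$$

To reach the rest of the window, we first note that level-changing moves occur at rate at most $Ck$ per sweep, from any configuration. Indeed, at level $j$ at most $4j$ sites have $b_y>0$. Counting the flips between levels $j$ and $j+2$ gives $(N-4j)\,g(j)\le(j+2)\,g(j+2)$. So the other sites contribute a rate of at most $2(j+2)$ if $j\le N/8$. If $j>N/8$, the total rate is at most $N\le8k$.

For $s\ge0$, the function $f=(w-s)_+$ satisfies $(\alpha+B)f\le0$ outside the ground states. We use the identity
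$$Q(\zeta f)=\langle Bf,\zeta^2f\rangle+k\sum_{\{\sigma,\sigma'\}}\min\{\pi(\sigma),\pi(\sigma')\}\,[\zeta(\sigma)-\zeta(\sigma')]^2f(\sigma)f(\sigma').$$
Together with the bound on the rates, it gives
$$\alpha\|\zeta f\|^2+Q(\zeta f)\le C_\zeta\,\pi\big(f^2;\ \operatorname{dist}(\ell/k,\operatorname{supp}\zeta')\le2/k\big). \tag{21}$$
Choose $\zeta=1$ on $[x_0/2,1]$. Then (20) and (21) prove the first assertion. In particular $\|w\|$ is bounded, and (21) with $s=0$ proves the second. ∎

**Lemma 9.** *Problem (10) has a unique solution $G_\alpha\in L^2$. Moreover $w_\alpha$ converges to it, in the sense that $\|w_\alpha-\pi(w_\alpha\mid\ell)\|\to0$ and $\pi(w_\alpha\mid\ell)\to G_\alpha$ in $L^2(0,1)$.*

*Proof.* By Lemmas 6 and 8, every subsequence has a further subsequence along which $w$ converges locally to some $G\ge0$ in $L^2(0,x_*)$. We may also assume that $\pi(w;\ell>x_*k)$ tends to some $\kappa\ge0$. By Lemma 8, sets of small $\pi$-measure contribute little to $\pi(w^2)$. Hence $\int G+\kappa=1/\alpha$.

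Take $\varphi$ and $f_L$ as in Lemma 7, with $\varphi(0)=0$. Choose $\zeta$ vanishing near $0$ and equal to one near $\operatorname{supp}\varphi'$. Then $Q(w,f_L)=Q(\zeta w,f_L)$. Apply Lemma 6 to $f_L+\lambda\zeta w$, for real $\lambda$. Since $\limsup Q(f_L)\le Q_\infty(\varphi)$ and $Q(\zeta w)$ is bounded,
$$2\lambda\int D_aG'\varphi'\,dx\le\liminf\,2\lambda Q(w,f_L)+C\lambda^2 .$$
Dividing by $|\lambda|$ and letting $\lambda\to0$ from both sides shows that $Q(w,f_L)\to\int D_aG'\varphi'\,dx$.

We can now pass to the limit in $\alpha\langle w,f_L\rangle+Q(w,f_L)=f_L(+)=0$. As $\varphi'$ is an arbitrary test function,
$$-D_a(x)G'(x)=\alpha\int_x^{x_*}G+\alpha\kappa .$$
If $x_*=1$, then $\kappa=0$ by definition. If $x_*<1$ and $\kappa>0$, the divergence in Lemma 4 would make $G$ negative near $x_*$. So $\kappa=0$ in all cases, and $G$ solves (10).

For any solution of (10), the function $U(x)=\int_x^{x_*}G$ satisfies $D_aU''=\alpha U$, $U(0)=1/\alpha$ and $U(x_*)=0$. The maximum principle gives uniqueness. Finally, local convergence, $\kappa=0$ and Lemma 8 together give convergence on the whole window. ∎

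*Proof of the Theorem.* Let $B_\infty$ be the self-adjoint operator on $L^2(0,x_*)$ associated with $Q_\infty$. The form domain consists of all locally absolutely continuous $\varphi\in L^2$ with $Q_\infty(\varphi)<\infty$.

Put $\psi=(\alpha+B_\infty)^{-1}G_1$. Testing against functions that are constant near both ends gives $-D_a\psi'=\int_x^{x_*}(\alpha\psi-G_1)$ and $\int\psi=1/\alpha$. So $G_1+(1-\alpha)\psi$ solves (10), that is,
$$G_\alpha=(1+B_\infty)(\alpha+B_\infty)^{-1}G_1 .$$
Hence $G_\alpha$ is the Laplace transform of
$$p_s=(1+B_\infty)\,e^{-sB_\infty}G_1 . \tag{22}$$

By the Stone–Weierstrass theorem, $(1+\lambda)e^{-s\lambda}$ is a uniform limit on $[0,\infty)$ of linear combinations of the functions $(1+\lambda)/(\alpha+\lambda)$. Also $w_\alpha=(1+B)(\alpha+B)^{-1}w_1$, and $\|w_1\|$ is bounded. So Lemma 9 implies that $e^{-sB}f_0$ converges to $p_s$, in the same sense.

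We next return to discrete time. Let $r=\lfloor sNk\rfloor$ and $\eta=r^{-3/4}$. For eigenvalues $\xi\ge-1+\eta$ of $P$, we have $|\xi^r-e^{-sNk(1-\xi)}|\le C/r$. This is negligible, since $\|f_0\|=\sqrt k$.

Let $f$ be the projection of $f_0$ on the remaining eigenvalues. It is even, and $f(+)=\|f\|^2$. A ground state is left with probability $g(0)/g(2)=1/N$ per step. Therefore
$$\eta\|f\|^2\ge\langle f,(1+P)f\rangle=\tfrac12\sum_{\sigma,\sigma'}\pi(\sigma)P(\sigma,\sigma')[f(\sigma)+f(\sigma')]^2\ge\frac{f(+)^2}{k}=\frac{\|f\|^4}{k}.$$
Thus $\|f\|^2\le\eta k\to0$, and $P^rf_0$ also converges to $p_s$. This proves (i).

By (22) and the spectral theorem, $\|p_s\|^2$ is continuous in $s$. It is strictly decreasing, because $G_1$ is not constant. The kernel of $B_\infty$ consists of the constants, so $\|p_s\|^2\to1/x_*$ as $s\to\infty$. Near $x=0$, (10) and Lemma 4 give $G_1'\sim-1/(2x)$. Hence $Q_\infty(G_1)=\infty$, and $\|p_s\|\to\infty$ as $s\to0$.

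Now $\|P^rf_0\|^2-1$ is nonincreasing in $r$ and bounds $\Delta(r/N)$ from above. If $\Delta_a(s)<\varepsilon$, part (i) therefore gives $t_{\rm eq}\le sk$ for large $L$. If $\Delta_a(s)>\varepsilon$, it gives $t_{\rm eq}\ge sk$. This proves (ii).

For $a=0$, we have $B_\infty\varphi=-(2x\varphi')'$. A complete orthogonal set of eigenfunctions consists of the constant and $\varphi_n(x)=J_0(\omega_n\sqrt x)$. The eigenvalues are $\lambda_n=\omega_n^2/2$, and $\|\varphi_n\|^2=J_0(\omega_n)^2$. Two integrations by parts in (10) give $\int G_1\varphi_n\,dx=1/(1+\lambda_n)$. Substituting in (22) proves (iii). ∎

## 4. Conclusions

For windows of at least $L$ levels that run from the ground state up to at most the critical energy $E_c=-\sqrt2\,L^2$, the time to equilibrium is asymptotically proportional to $k_E$. The exponent $1.40$ of [4] is therefore not the asymptotic exponent on any such window. In [4] the number of runs is fixed, so the tolerance grows like $\sqrt{k_E}$; this can only shorten $t_{\rm eq}$.

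The prefactor is fixed by (8) and (9), and so by two canonical quantities: the specific heat and the integrated autocorrelation time of the energy. For $L\le k_E\ll L^2$ it is explicit. The tabulated values $\omega_1\simeq3.8317$ and $J_0(\omega_1)\simeq-0.40276$ in the first term of (11) give, for small $\varepsilon$,
$$t_{\rm eq}\simeq0.0681\,k_E\,\ln(6.16/\varepsilon).$$

The theorem also justifies the $\chi^2$ criterion itself. The criterion looks only at the energy, but for a ground-state start it gives the same asymptotic distance as the whole configuration, modulo spin reversal.

Growth faster than linear appears exactly when the window extends a macroscopic distance beyond $E_c$. On the scale of $k_E$ sweeps, no probability then passes the critical energy. For the full range of positive temperatures, $\Delta$ levels off on this scale at $1/(2u_c)-1=1+\sqrt2$.

We have not determined how fast $t_{\rm eq}/k_E$ diverges for those wider windows. Nor have we treated windows with fewer than $L$ levels, or the moving windows of [4], which use a different initial condition.
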